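\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P_2(\mathbb R^d)}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\dist}{\mathsf d}
\newcommand{\slope}{|\partial E|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp Error Bounds in the Exponential Formula for the Wasserstein Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
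The exponential formula recovers a Wasserstein gradient flow at time $t$ from $n$ proximal steps of size $t/n$. For functionals that are convex along generalized geodesics, we prove that the error is at most $t/(2n)$ times the initial slope and that the constant $1/2$ is optimal. A sharp version holds for every convexity parameter $\lambda\in\R$. For functionals that are only convex along geodesics, we prove the same bound with $t/(2\sqrt n)$ in place of $t/(2n)$. We then show that this loss is unavoidable: in every dimension $d\geq2$, there is a geodesically convex functional, with initial data of finite slope, for which the error is not $o(n^{-1/2})$.
\end{abstract}

\maketitle

\section*{Introduction}

The gradient flow $\dot u=-\nabla E(u)$ of a convex function on $\R^d$ is the limit of its implicit Euler approximations, each step of which is a minimization problem. This minimization problem makes sense in any metric space. For a functional $E$ on the space $\PP$ of probability measures with finite second moment, endowed with the Wasserstein metric $W_2$, it defines the \emph{proximal map}
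\[ J_\tau\mu=\operatorname*{argmin}_\nu\Big\{\frac1{2\tau}W_2^2(\mu,\nu)+E(\nu)\Big\} . \]
The \emph{exponential formula} asserts that $J^n_{t/n}\mu$ converges to the gradient flow $\mu(t)$. This paper concerns the size of the error. To compare results, we suppose for the moment that $E$ is convex and that the metric slope $\slope(\mu)$ is finite.

The standard hypothesis is convexity along \emph{generalized geodesics}. Under this hypothesis, Ambrosio, Gigli, and Savar\'e bounded the error by $\frac{t}{\sqrt2\,n}\slope(\mu)$ \cite[Theorem 4.0.4]{AGS}, extending the first order estimates known in Hilbert space \cite{Rulla,NSV}. Craig \cite{Craig} adapted the method of Crandall and Liggett \cite{CL} and obtained $\frac{\sqrt3\,t}{\sqrt n}\slope(\mu)$. Recently, Cherf, Coudreuse, Farinelli, Di Marino, Naldi, and Santambrogio proved that the same hypothesis makes $J_\tau$ nonexpansive \cite{Cherf}.

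The gradient flow itself requires only convexity along geodesics \cite{Savare}. In this generality, Muratori and Savar\'e proved the bound $\frac t{\sqrt n}\slope(\mu)$ \cite[Corollary 5.6]{MS}. Laschos has since obtained first order convergence for geodesically convex functionals on certain cones that are not nonpositively curved \cite[Theorem 5.1]{Laschos}. It is natural to ask whether first order convergence also holds for all geodesically convex functionals on $\PP$.

We find the optimal constant in the first setting and the optimal rate in the second. We prove
\[
W_2(J^n_{t/n}\mu,\mu(t))\leq
\begin{cases}
\dfrac{t}{2n}\,\slope(\mu)&\text{if $E$ is convex along generalized geodesics,}\\[3mm]
\dfrac{t}{2\sqrt n}\,\slope(\mu)&\text{if $E$ is convex along geodesics,}
\end{cases}
\]
together with versions for $\lambda$-convex functionals, $\lambda\in\R$ (Theorems \ref{thm:sharp} and \ref{thm:geo}). In the first bound, the constant $1/2$ cannot be lowered, even for convex functions on the plane (Theorem \ref{thm:constant}). In the second, the rate $n^{-1/2}$ cannot be improved in any dimension $d\geq2$, even for a fixed functional and fixed initial data (Theorem \ref{thm:example}). Thus the question above has a negative answer.

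The first bound comes from a logarithmic Sobolev inequality for the functional minimized by $J_\tau\mu$, which complements the Talagrand inequality used in \cite{AGS,Craig}. Together, the two inequalities show that a combination of the error and the slope contracts at each step. The counterexample is built from uniform measures on ellipses. The curvature of this family allows the discrete flow to rotate an ellipse at constant size while the continuous flow expands it. We do not determine the optimal constant in the second bound.

\section{A Logarithmic Sobolev Inequality for the Quadratic Perturbation}

Sections \ref{sec:convexity} and \ref{sec:flows} fix notation and state the known results that we use. Section \ref{sec:lsi} contains the new inequality.

\subsection{Wasserstein Metric and Convexity}\label{sec:convexity}
We describe transport plans by random variables, and in this section $\|\cdot\|$ and $\la\cdot,\cdot\ra$ denote the $L^2$ norm and inner product. Thus $W_2(\mu,\nu)$ is the minimum of $\|X-Y\|$ over $X\sim\mu$ and $Y\sim\nu$, and a minimizing pair is called \emph{optimal}. Suppose $X\sim\omega$, $Y_0\sim\mu_0$, $Y_1\sim\mu_1$, and both $(X,Y_0)$ and $(X,Y_1)$ are optimal. The laws $\mu_\alpha$ of $(1-\alpha)Y_0+\alpha Y_1$ form a \emph{generalized geodesic} with base $\omega$. Geodesics correspond to $\omega=\mu_0$, and they are unique when $\mu_0$ is absolutely continuous. A functional $E:\PP\to\R\cup\{+\infty\}$ is \emph{$\lambda$-convex} along $\mu_\alpha$ if
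\begin{equation}\label{eq:convex}
E(\mu_\alpha)\leq(1-\alpha)E(\mu_0)+\alpha E(\mu_1)-\frac\lambda2\alpha(1-\alpha)\|Y_1-Y_0\|^2,\qquad\alpha\in[0,1].
\end{equation}
We write $D(E)=\{E<+\infty\}$ and $\lambda^-=\max\{0,-\lambda\}$. We call $E$ \emph{coercive} if $E+CW_2^2(\cdot,\delta_0)$ is bounded below for some $C$.

\begin{as}\label{as:geo}
$E$ is proper, coercive, and lower semicontinuous, and any two points of $D(E)$ are joined by a geodesic along which $E$ is $\lambda$-convex.
\end{as}

\begin{as}\label{as:gen}
In addition, for every base $\omega$, any two points of $D(E)$ are joined by a generalized geodesic with base $\omega$ along which $E$ is $\lambda$-convex.
\end{as}

Assumption \ref{as:gen} is the hypothesis of \cite{Craig}. When $d=1$ the two assumptions coincide, since any three measures can be coupled monotonically. The \emph{metric slope} at $\mu\in D(E)$ is
\[ \slope(\mu)=\limsup_{\nu\to\mu}\frac{(E(\mu)-E(\nu))^+}{W_2(\mu,\nu)}, \]
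and $D(\slope)$ is the set where it is finite. Under Assumption \ref{as:geo}, for $\mu\in D(\slope)$ and all $\nu$ \cite[Theorem 2.4.9]{AGS},
\begin{equation}\label{eq:slope}
E(\nu)\geq E(\mu)-\slope(\mu)W_2(\mu,\nu)+\frac\lambda2W_2^2(\mu,\nu).
\end{equation}

\subsection{Gradient Flow and Discrete Gradient Flow}\label{sec:flows}
Suppose $E$ satisfies Assumption \ref{as:geo}, $\tau>0$, and $1+\lambda\tau>0$. The \emph{quadratic perturbation} and its infimum are
\[ \Phi(\tau,\mu;\nu)=\frac1{2\tau}W_2^2(\mu,\nu)+E(\nu),\qquad E_\tau(\mu)=\inf_\nu\Phi(\tau,\mu;\nu). \]
A \emph{discrete gradient flow} with step $\tau$ is any sequence in which $\mu_k$ minimizes $\Phi(\tau,\mu_{k-1};\cdot)$. Minimizers exist by \cite{NS}. (The case $\lambda<0$ reduces to $\lambda=0$ by adding $\frac{\lambda^-}2W_2^2(\cdot,\delta_0)$ to $E$, dilating $\mu$, and changing $\tau$.) By \cite[Lemma 3.1.3, Theorem 3.1.6]{AGS},
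\begin{equation}\label{eq:step}
\slope(\mu_k)\leq\frac{W_2(\mu_{k-1},\mu_k)}\tau\leq\frac{\slope(\mu_{k-1})}{1+\lambda\tau}.
\end{equation}
Under Assumption \ref{as:gen}, for $\mu\in\overline{D(E)}$, the minimizer $J_\tau\mu$ is unique and satisfies the Talagrand inequality \cite[Theorem 4.1.2]{AGS}
\begin{equation}\label{eq:talagrand}
\frac{1+\lambda\tau}{2\tau}W_2^2(J_\tau\mu,\nu)\leq\Phi(\tau,\mu;\nu)-E_\tau(\mu),\qquad\nu\in D(E).
\end{equation}

The \emph{gradient flow} with initial data $\mu\in\overline{D(E)}$ is the locally absolutely continuous curve $\mu(t)=S(t)\mu$, $t>0$, that tends to $\mu$ as $t\to0$ and satisfies
\begin{equation}\label{eq:evi}
\frac12\frac d{dt}W_2^2(\mu(t),\omega)+\frac\lambda2W_2^2(\mu(t),\omega)\leq E(\omega)-E(\mu(t)),\qquad\omega\in D(E),\ \text{a.e. }t>0.
\end{equation}
Under Assumption \ref{as:gen}, it exists by \cite[Theorem 4.0.4]{AGS}. Under Assumption \ref{as:geo}, it exists because $\PP$ is complete and nonnegatively curved; see \cite{Savare}, \cite[Theorem 3.15]{MS}, and \cite[Theorem 2.1, Remark 2.2]{Laschos}.

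We use the following consequences of \eqref{eq:evi} from \cite[Theorem 3.5]{MS}. Solutions are unique, and $S(t)$ is a semigroup with
\begin{equation}\label{eq:contract}
W_2(S(t)\mu,S(t)\nu)\leq e^{-\lambda t}W_2(\mu,\nu).
\end{equation}
The energy $f(t)=E(\mu(t))$ and the slope $g(t)=\slope(\mu(t))$ are finite for $t>0$, and for $0<s\leq t$,
\begin{equation}\label{eq:regular}
e^{\lambda t}g(t)\leq e^{\lambda s}g(s),\qquad W_2(\mu(s),\mu(t))\leq\int_s^tg,\qquad f(s)-f(t)=\int_s^tg^2.
\end{equation}
If $\mu\in D(\slope)$, then \eqref{eq:regular} also holds for $s=0$.

\subsection{Logarithmic Sobolev Inequality}\label{sec:lsi}
A $\kappa$-convex function $\Phi$ on a Hilbert space, with $\kappa>0$, satisfies $\Phi-\min\Phi\leq|\nabla\Phi|^2/(2\kappa)$. This is the abstract form of the logarithmic Sobolev inequality. We apply it to $\Phi(\tau,\omega;\cdot)$, which is $(\lambda+1/\tau)$-convex along generalized geodesics with base $\omega$, at the points of a gradient flow. There the gradient of $E$ is minus the velocity, and the result takes the form of a regularized version of \eqref{eq:evi}.

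\begin{thm}[logarithmic Sobolev inequality]\label{thm:lsi}
Suppose $E$ satisfies Assumption \ref{as:gen}, $1+\lambda\tau>0$, and $\omega\in\overline{D(E)}$. Let $\nu(t)$ be a gradient flow and $\psi(t)=\frac12W_2^2(\nu(t),\omega)$. Then for a.e. $t>0$,
\begin{equation}\label{eq:lsi}
\psi'(t)+\lambda\psi(t)\leq(1+\lambda\tau)\big[E_\tau(\omega)-E(\nu(t))\big]+\frac\tau2\slope^2(\nu(t)).
\end{equation}
\end{thm}

\begin{proof}
Let $f$ and $g$ be the energy and slope along $\nu(\cdot)$. Fix $t>0$ at which $\psi$ is differentiable and $g$ is continuous. By \eqref{eq:regular}, this excludes only a null set. We omit the argument $t$ from $f$, $g$, and $\psi$.

Choose $X\sim\omega$, $U\sim\nu(t)$, and $Y\sim J_\tau\omega$, with $(X,U)$ and $(X,Y)$ optimal, so that $E$ is $\lambda$-convex along the laws $\nu_\alpha$ of $U+\alpha V$, where $V=Y-U$. For small $h>0$, use the gluing lemma to adjoin $U_\pm\sim\nu(t\pm h)$ with $(U,U_\pm)$ optimal. Set
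\[ \xi_h=(U_--U)/h,\qquad\tilde\xi_h=(U-U_+)/h. \]
By \eqref{eq:regular}, both have norm at most $g+o(1)$ as $h\to0$. By \eqref{eq:slope} at $\nu(t-h)$,
\[ 2hg^2+o(h)=f(t-h)-f(t+h)\leq hg\,\|\xi_h+\tilde\xi_h\|+o(h). \]
Hence $\|\xi_h+\tilde\xi_h\|\geq2g-o(1)$, which is also true if $g=0$. The parallelogram identity gives $\|\xi_h-\tilde\xi_h\|\to0$. Since $\psi(t+h)\leq\frac12\|U-X-h\tilde\xi_h\|^2$, it follows that $\psi'\leq-\la\xi_h,U-X\ra+o(1)$. Therefore,
\begin{equation}\label{eq:lsi1}
\Big\|\xi_h+\frac{U-X}\tau\Big\|^2\leq g^2-\frac{2\psi'}\tau+\frac{2\psi}{\tau^2}+o(1).
\end{equation}

Next, fix $\eta>0$. A second application of \eqref{eq:slope} at $\nu(t-h)$, followed by $ab\leq(a^2+b^2)/2$, gives
\[ E(\nu_{\eta h})\geq f+hg^2-hg\,\|\xi_h-\eta V\|-o(h)\geq f+\eta h\la\xi_h,V\ra-\frac{\eta^2h}2\|V\|^2-o(h). \]
We bound the left side by \eqref{eq:convex}, subtract $f$, divide by $\eta h$, and send $h\to0$ and then $\eta\to0$:
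\[ \limsup_{h\to0}\,\la\xi_h,V\ra\leq E(J_\tau\omega)-f-\frac\lambda2\|V\|^2. \]
As $E_\tau(\omega)=E(J_\tau\omega)+\frac1{2\tau}\|U-X+V\|^2$, we obtain
\begin{align*}
E_\tau(\omega)-f-\frac\psi\tau&\geq\Big\la\xi_h+\frac{U-X}\tau,V\Big\ra+\frac{1+\lambda\tau}{2\tau}\|V\|^2-o(1)\\
&\geq-\frac\tau{2(1+\lambda\tau)}\Big\|\xi_h+\frac{U-X}\tau\Big\|^2-o(1).
\end{align*}
Inserting \eqref{eq:lsi1}, sending $h\to0$, and multiplying by $1+\lambda\tau$ proves \eqref{eq:lsi}.
\end{proof}

\section{Error Bounds in the Exponential Formula}

In Section \ref{sec:onestep}, we combine the Talagrand and logarithmic Sobolev inequalities to compare one proximal step with the gradient flow. In Section \ref{sec:sharp}, we iterate this estimate and show that the resulting constant is optimal. In Section \ref{sec:geo}, we remove the hypothesis on generalized geodesics.

\subsection{Contraction Inequality for the Error}\label{sec:onestep}
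For the function $\frac\lambda2|x|^2$, a proximal step of size $\tau$ agrees with the gradient flow at time
\[ \theta=\lambda^{-1}\log(1+\lambda\tau),\qquad\text{with $\theta=\tau$ if $\lambda=0$.} \]
The same time gives the natural comparison in general.

\begin{thm}[contraction inequality]\label{thm:onestep}
Suppose $E$ satisfies Assumption \ref{as:gen} and $q=1+\lambda\tau>0$. Then for $\mu\in\overline{D(E)}$ and $\nu\in D(\slope)$,
\[ W_2^2(J_\tau\mu,S(\theta)\nu)+\frac{\tau^2}{4q}\slope^2(S(\theta)\nu)\leq\frac1{q^2}\Big[W_2^2(\mu,\nu)+\frac{\tau^2}{4q}\slope^2(\nu)\Big]. \]
\end{thm}

\begin{proof}
Let $f$ and $g$ be the energy and slope along $S(s)\nu$, and let $\psi(s)=\frac12W_2^2(S(s)\nu,\mu)$. Put $I(s)=\int_0^se^{\lambda s'}ds'$, so that $I(\theta)=\tau$ and $e^{\lambda\theta}=q$. Multiply \eqref{eq:lsi} by $e^{\lambda s}$, integrate over $[0,\theta]$, and use $f(s)=f(\theta)+\int_s^\theta g^2$. This gives
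\[ q\psi(\theta)-\psi(0)\leq q\tau\big[E_\tau(\mu)-f(\theta)\big]+\int_0^\theta\Big[\frac\tau2e^{\lambda s}-qI(s)\Big]g^2(s)\,ds. \]
Multiplying \eqref{eq:talagrand} by $q\tau$ gives
\[ \frac{q^2}2W_2^2(J_\tau\mu,S(\theta)\nu)\leq q\psi(\theta)+q\tau\big[f(\theta)-E_\tau(\mu)\big]. \]
When we add these inequalities, the energies cancel. In the integral, we substitute $r=e^{-\lambda s}I(s)$, for which $dr=e^{-\lambda s}ds$, and write $G(r)=e^{2\lambda s}g^2(s)$. Then
\[ \frac{q^2}2W_2^2(J_\tau\mu,S(\theta)\nu)\leq\frac12W_2^2(\mu,\nu)+\int_0^{\tau/q}\Big(\frac\tau2-qr\Big)G(r)\,dr. \]
The weight $\frac\tau2-qr$ is positive on the first half of the interval and negative on the second, with integrals $\pm\tau^2/(8q)$. By \eqref{eq:regular}, $G$ is nonincreasing. Hence the last term is at most $\frac{\tau^2}{8q}[g^2(0)-q^2g^2(\theta)]$, and the theorem follows.
\end{proof}

\subsection{Exponential Formula with Optimal Constant}\label{sec:sharp}

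\begin{thm}[sharp exponential formula]\label{thm:sharp}
Suppose $E$ satisfies Assumption \ref{as:gen}, $\mu\in D(\slope)$, $t>0$, and $n>\lambda^-t$. Let $t_n=\frac n\lambda\log(1+\frac{\lambda t}n)$, with $t_n=t$ if $\lambda=0$. Then
\begin{equation}\label{eq:sharp}
W_2(J^n_{t/n}\mu,\mu(t_n))\leq\frac t{2n}\Big(1+\frac{\lambda t}n\Big)^{-n-1/2}\slope(\mu).
\end{equation}
Consequently, if $\lambda\geq0$,
\begin{equation}\label{eq:sharp0}
W_2(J^n_{t/n}\mu,\mu(t))\leq\frac t{2n}\slope(\mu),
\end{equation}
and for every $\lambda\neq0$,
\begin{equation}\label{eq:sharpt}
W_2(J^n_{t/n}\mu,\mu(t))\leq\Big[\frac t{2n}\Big(1+\frac{\lambda t}n\Big)^{-n-1/2}+\frac{|(1+\lambda t/n)^{-n}-e^{-\lambda t}|}{|\lambda|}\Big]\slope(\mu).
\end{equation}
\end{thm}

\begin{proof}
Iterating Theorem \ref{thm:onestep} from $\nu=\mu$, with $\tau=t/n$, gives \eqref{eq:sharp}. If $\lambda\geq0$, then $E$ is also $0$-convex, which gives \eqref{eq:sharp0}. Finally, \eqref{eq:regular} implies $W_2(\mu(t_n),\mu(t))\leq\big|\int_{t_n}^te^{-\lambda s}ds\big|\,\slope(\mu)$, which gives \eqref{eq:sharpt}.
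\end{proof}

The second term in \eqref{eq:sharpt} is $O(1/n)$, and it is the exact error for the function $\frac\lambda2|x|^2$. We now show that \eqref{eq:sharp} is asymptotically optimal for every $\lambda$ and $t$. In particular, so is \eqref{eq:sharp0} when $\lambda=0$.

\begin{thm}[optimality of the constant]\label{thm:constant}
Let $d\geq2$, $\lambda\in\R$, $t>0$, and $\kappa<1/2$. For all large $n$, there are $E$ satisfying Assumption \ref{as:gen} and $\mu\in D(\slope)$ such that
\[ W_2(J^n_{t/n}\mu,\mu(t_n))>\kappa\,\frac tn\Big(1+\frac{\lambda t}n\Big)^{-n-1/2}\slope(\mu). \]
\end{thm}

\begin{proof}
We first construct a convex function on $\R^2=\CC$, writing $a\cdot b=\re(a\bar b)$. Fix $m\geq3$ and set $\varphi=\pi/m$, $c=\cos\varphi$, and $\zeta=ce^{i\varphi}$. For $0\leq k\leq m$, let
\[ v_k=\frac{1+\zeta^k}2,\qquad x_k=v_1+\dots+v_k . \]
Then $v_{l-1}-v_l=-\frac i2(\sin\varphi)c^{l-1}e^{il\varphi}$. This vector is orthogonal to $\zeta^l$ and has nonnegative real part. Moreover,
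\[ (v_{l-1}-v_l)\cdot v_k=\tfrac14(\sin\varphi)\,c^{l-1}\big[\sin l\varphi+c^k\sin(l-k)\varphi\big], \]
which is nonnegative for $l\geq k$. For $j<k$, its sum over $j<l<k$ is at least $\frac14c^k\sin\varphi$ times
\[ \sum_{l=j+1}^{k-1}\big[\sin l\varphi-\sin(k-l)\varphi\big]=\frac{2\sin\frac{(k-j-1)\varphi}2\,\cos\frac{k\varphi}2\,\sin\frac{j\varphi}2}{\sin\frac\varphi2}\geq0. \]
We conclude that
\begin{equation}\label{eq:order}
v_j\cdot v_k\geq v_{k-1}\cdot v_k\geq|v_k|^2\quad\text{for }j<k,\qquad v_j\cdot v_k\leq|v_k|^2\quad\text{for }j\geq k.
\end{equation}
Let $\ell_0,\dots,\ell_m$ be affine functions with $\nabla\ell_k=-v_k$ and $\ell_k(x_k)=\ell_{k-1}(x_k)$. Define $V=\max_k\ell_k$.

For fixed $j$, the quantity $(\ell_k-\ell_j)(x_k)$ vanishes at $k=j$, and its increment from $k-1$ to $k$ is $(v_j-v_{k-1})\cdot v_k$. By \eqref{eq:order}, this increment is nonpositive for $k\leq j$ and nonnegative for $k>j$. Hence $V(x_k)=\ell_k(x_k)$ and $-v_k\in\partial V(x_k)$. Thus $x_0=0,x_1,\dots,x_m$ is the discrete gradient flow of $V$ with step $1$.

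Let $u(0)=0$ and $\dot u=v_k$ on $I_k=[k-\frac12,k+\frac12]\cap[0,m]$. Then $u(k-\frac12)=x_k-\frac12\zeta^k$, so $\ell_k=\ell_{k-1}$ at this point. For fixed $j$, the function equal to $(\ell_k-\ell_j)(u(s))$ on $I_k$ is therefore continuous. It vanishes on $I_j$ and has derivative $(v_j-v_k)\cdot v_k$ on $I_k$, so it is nonnegative by \eqref{eq:order}. Thus $u$ is the gradient flow of $V$. Since $\zeta^m=-c^m$,
\[ u(m)-x_m=\tfrac14(1+c^m). \]

Now let $\tau=t/n$, $q=1+\lambda\tau$, and $V_n(x)=V(x)+\frac{\lambda\tau}2|x-x_m|^2$. Consider the proximal map of $V_n$ with step $1$ and its gradient flow map at time $\theta/\tau$. Both are $q^{-1}$-Lipschitz. Since $\re v_j\geq v_m>0$ for all $j$, we have $V=\ell_m$ on the ray $\{x_m+y:y\geq0\}$. Both maps therefore preserve this ray and act on it by $y\mapsto(y+v_m)/q$. As $n\to\infty$, their $m$th iterates starting from $0$ converge to $x_m$ and $u(m)$, which lie on the ray. Hence the distance between their $n$th iterates converges to $\frac14(1+c^m)e^{-\lambda t}$. Since $-1\in\partial V(0)$, the slope of $V_n$ at $0$ is at most $1+o(1)$.

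Finally, let $E(\nu)=\int\tau V_n(x/\tau)\,d\nu(x)$ and $\mu=\delta_0$. If $d>2$, add $\frac\lambda2|\cdot|^2$ in the remaining variables. The potential is $\lambda$-convex, so $E$ satisfies Assumption \ref{as:gen}. Its discrete and continuous flows from $\mu$ are Dirac masses that follow the Euclidean flows above, with space and time scaled by $\tau$. As $c^m\to1$ when $m\to\infty$, it suffices to choose $m$ with $\frac14(1+c^m)>\kappa$.
\end{proof}

\subsection{Exponential Formula without Generalized Geodesics}\label{sec:geo}
Under Assumption \ref{as:geo} alone, inequalities \eqref{eq:talagrand} and \eqref{eq:lsi} are not available. Like Muratori and Savar\'e \cite{MS}, we rely instead on \eqref{eq:evi} for the continuous flow. We gain a factor of two over their constant by letting both measures flow for a quarter of a step before measuring each local error.

\begin{thm}[exponential formula under geodesic convexity]\label{thm:geo}
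Suppose $E$ satisfies Assumption \ref{as:geo}, $t>0$, and $n\geq2\lambda^-t$. Let $\mu_0=\mu,\mu_1,\dots,\mu_n$ be any discrete gradient flow with step $t/n$.
\begin{enumerate}[(i)]
\item There is an absolute constant $C_0$ such that, for $\mu\in D(\slope)$,
\[ W_2(\mu_n,\mu(t))\leq\frac t{2\sqrt n}\,e^{C_0\lambda^-t}\,\slope(\mu). \]
\item There is a constant $C_1$, depending only on an upper bound for $\lambda^-t$, such that, for $\mu\in\overline{D(E)}$ and $\nu\in D(\slope)$,
\[ W_2(\mu_n,\mu(t))\leq C_1\Big[W_2(\mu,\nu)+\frac t{\sqrt n}\slope(\nu)\Big]. \]
\end{enumerate}
In particular, $\mu_n\to\mu(t)$ for every $\mu\in\overline{D(E)}$, uniformly for bounded $t$.
\end{thm}

\begin{proof}
Replacing $E$ by $(t/n)E$, we may suppose that the step is $1$ and $t=n$. We may also replace $\lambda$ by $-\ell$, where $\ell=\lambda^-\leq1/2$. Write $\gamma_k=\slope(\mu_k)$.

We begin with (i). Here $C$ denotes absolute constants. Define $\Psi(\omega)=E(\omega)-E(S(\frac14)\omega)$. Fix $k$, and let $u(s)=S(s)\mu_{k-1}$ and $f(s)=E(u(s))$. Write $A\preceq B$ for $A\leq B+C\ell\gamma_{k-1}^2$.

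By \eqref{eq:step} and \eqref{eq:regular}, the measures $u(s)$ and $S(s)\mu_k$, $s\leq2$, lie within $C\gamma_{k-1}$ of $\mu_{k-1}$, and $f(s)+C\ell\gamma_{k-1}^2s^2$ is convex on $[0,2]$. Integrating \eqref{eq:evi} and applying Jensen's inequality, we find for $0\leq a\leq1$ and $\omega\in\{\mu_k,S(\frac14)\mu_k\}$ that
\begin{equation}\label{eq:half}
W_2^2(u(a+\tfrac12),\omega)\preceq W_2^2(u(a),\omega)+E(\omega)-f(a+\tfrac14).
\end{equation}
The minimality of $\mu_k$ and \eqref{eq:regular} give
\begin{equation}\label{eq:minimal}
W_2^2(\mu_{k-1},\mu_k)+2E(\mu_k)\leq W_2^2(u(0),u(1))+2f(1)\leq f(0)+f(1).
\end{equation}
For $k<n$, set $e_k=W_2(u(\frac54),S(\frac14)\mu_k)$. Applying \eqref{eq:half}, \eqref{eq:contract}, \eqref{eq:half}, and \eqref{eq:minimal} in turn,
\begin{align*}
e_k^2&\preceq W_2^2(u(\tfrac34),S(\tfrac14)\mu_k)+E(S(\tfrac14)\mu_k)-f(1)\\
&\preceq W_2^2(u(\tfrac12),\mu_k)+E(\mu_k)-\Psi(\mu_k)-f(1)\\
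&\preceq W_2^2(\mu_{k-1},\mu_k)+2E(\mu_k)-\Psi(\mu_k)-f(\tfrac14)-f(1)\\
&\leq\Psi(\mu_{k-1})-\Psi(\mu_k).
\end{align*}
For $k=n$, set $e_n=W_2(u(1),\mu_n)$. Two applications of \eqref{eq:half}, followed by \eqref{eq:minimal}, give
\[ e_n^2\preceq f(0)+f(1)-f(\tfrac14)-f(\tfrac34)\leq\Psi(\mu_{n-1}). \]
We have $\Psi(\mu_0)\leq\frac14e^{\ell/2}\gamma_0^2$ by \eqref{eq:regular} and $\gamma_k\leq e^{2\ell k}\gamma_0$ by \eqref{eq:step}. Summing over $k$ yields
\[ \sum_{k=1}^ne_k^2\leq\Psi(\mu_0)+C\ell ne^{4\ell n}\gamma_0^2\leq\tfrac14e^{C\ell n}\gamma_0^2. \]
Part (i) now follows from the Cauchy--Schwarz inequality, since by \eqref{eq:contract},
\[ W_2(S(n)\mu_0,\mu_n)\leq\sum_{k=1}^nW_2\big(S(n-k+1)\mu_{k-1},S(n-k)\mu_k\big)\leq e^{\ell n}\sum_{k=1}^ne_k. \]

We turn to (ii), allowing $C$ to depend on an upper bound for $\ell n$. Let $R=W_2(\mu,\nu)$, $G=\slope(\nu)$, and $M=\max_{0\leq k\leq n}W_2(\mu_k,S(k)\nu)$. We may assume $M>0$. Let $a=W_2(\mu_0,\mu_1)$. The minimality of $\mu_1$ and \eqref{eq:slope} at $\nu$ give $a^2\leq R^2+2G(R+a)+\frac12(R+a)^2$, so $a\leq3R+4G$. By \eqref{eq:step} and \eqref{eq:regular}, for $1\leq k\leq k'\leq n$,
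\begin{equation}\label{eq:crude}
\gamma_1\leq C(R+G),\qquad\gamma_{k'}\leq C\gamma_k,\qquad W_2(\mu_k,S(k)\nu)\leq Ck(R+G).
\end{equation}
Suppose $2\leq 2k\leq n$. Then $W_2(\mu_k,\mu_{2k})\leq C(M+kG)$, and the $j$th step lowers the energy by at least $\gamma_j^2/2$. Using \eqref{eq:slope} at $\mu_k$ and $\ell\leq C/k$,
\[ k\gamma_{2k}^2\leq C\big[E(\mu_k)-E(\mu_{2k})\big]\leq C\gamma_k(M+kG)+\frac Ck(M+kG)^2. \]
Thus $b_k=k\gamma_k/(M+kG)$ satisfies $b_1\leq C$ and $b_{2k}^2\leq C(b_k+1)$. It follows that $\gamma_k\leq C(M/k+G)$ whenever $k\leq n$ is a power of two.

Let $K$ be a power of two and $K\leq k\leq n$. Split $[K,k]$ at the powers of two, apply (i) on each piece, and use \eqref{eq:contract}:
\[ W_2(\mu_k,S(k-K)\mu_K)\leq C\sum_{K\leq2^j\leq k}2^{j/2}\gamma_{2^j}\leq C\big(K^{-1/2}M+\sqrt n\,G\big). \]
With \eqref{eq:crude} for the first $K$ steps, this gives $M\leq CK(R+G)+CK^{-1/2}M+C\sqrt n\,G$, where $C$ does not depend on $K$. Choosing $K$ so that $CK^{-1/2}\leq1/2$, we obtain $M\leq C(R+\sqrt n\,G)$. Since $W_2(S(n)\mu,S(n)\nu)\leq CR$, this proves (ii). For the last assertion, take $\nu=S(s)\mu$ with $s>0$ small.
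\end{proof}

\section{Failure of First Order Convergence}

In this section, we show that the rate in Theorem \ref{thm:geo} is optimal.

\begin{thm}[optimality of the rate]\label{thm:example}
There are absolute constants $c_0>0$ and $N$ with the following property. Let $d\geq2$, and let $n_1,n_2,\dots$ be integers with $n_1\geq N$ and $n_{j+1}\geq Nn_j$. Then there are a functional $E$ satisfying Assumption \ref{as:geo} with $\lambda=0$ and a measure $\mu$ with $\slope(\mu)\leq2$ such that
\[ W_2(J^n_{1/n}\mu,\mu(1))\geq\frac{c_0}{\sqrt n}\qquad\text{for all }n\in\{n_1,n_2,\dots\}. \]
Each of these proximal steps has a unique minimizer, every measure in $D(E)$ is absolutely continuous, and $E$ is convex along every geodesic.
\end{thm}

Since $n_1\geq N$ is arbitrary, the worst case error is of exact order $n^{-1/2}$ for all $n\geq N$.

In Section \ref{sec:ellipses}, we describe the geometry of uniform measures on ellipses. In Section \ref{sec:trap}, we construct a convex functional whose flow expands a disc, and a sequence of convex perturbations whose proximal steps prevent this expansion. In Section \ref{sec:construction}, we combine the perturbations into one convex functional, using an additional variable as a clock.

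\subsection{Uniform Measures on Ellipses}\label{sec:ellipses}
The geometry here is that of centered Gaussian measures \cite{Takatsu,BJL}. We derive what we need in complex coordinates.

Let $\rho$ be the uniform probability measure on the disc of radius $\sqrt2$ about $0$ in $\CC$. For $p=(a,b)\in\CC^2$ with $|a|>|b|$, define
\[ A_px=ax+\bar b\bar x,\qquad[p]=A_p\#\rho. \]
Then $\det A_p=|a|^2-|b|^2>0$, $\|A_p-A_{p'}\|_{L^2(\rho)}=|p-p'|$, and $[e^{i\varphi}p]=[p]$. In this section, $\la p,p'\ra=a\bar a'+b\bar b'$, which is never zero for such $p,p'$.

Suppose $\la p,p'\ra>0$. The coefficient of $x$ in the real linear map $(\det A_p)A_{p'}A_p^{-1}$ is $\bar aa'-b\bar b'$. This number is real, and it is positive because $|aa'|>|bb'|$. Hence $A_{p'}A_p^{-1}$ is symmetric with positive trace and determinant, so it is an optimal transport map. Since we can always arrange $\la p,p'\ra>0$ by changing the phase of $p'$,
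\begin{equation}\label{eq:bures}
W_2^2([p],[p'])=|p|^2+|p'|^2-2|\la p,p'\ra|.
\end{equation}
Moreover, each geodesic between two such measures has the form $[p(\alpha)]$, where $p(\alpha)$ is affine and $\im\la\dot p,p\ra=0$.

We use the coordinates $z=|a|$ and $w=b\bar a/|a|$, so that $[p]=[(z,w)]$, and we write $r=|w|$. Along a geodesic, the quantity $L=\im(\dot a\bar a)=-\im(\dot b\bar b)$ is constant, and $\ddot z=L^2/z^3$. If $L\neq0$, then $\ddot r=L^2/r^3\geq\ddot z$. If $L=0$, then $z$ is affine and $r$ is convex. Therefore $z$, $r$, and $r-z$ are convex along geodesics, and the set
\[ \cY=\{(z,w):r\leq1,\ z-r\geq9\} \]
is geodesically convex. Define
\[ \phi=\arcsin\frac1{100},\qquad\eps=\frac52(1-\cos\phi)\in\Big[\frac1{8000},\frac1{4000}\Big],\qquad\chi(z)=2\eps\Big(\frac{100}z-z\Big). \]

\begin{lem}\label{lem:convex}
\quad
\begin{enumerate}[(i)]
\item For $c\in\CC$ with $|c|\leq3$, the function $F_c(z,w)=\frac12|w-c|^2+\chi(z)$ is convex along geodesics in $\cY$.
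\item For $(z',w')\in\cY$ with $z'\leq10$, the square distance from $(z',w')$ is strictly convex along nonconstant geodesics in $\cY$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $a=ze^{i\varphi}$ and $v=|\dot b|$. Then $w=be^{-i\varphi}$, $\dot\varphi=L/z^2$, and $|L|\leq v$. Hence
\[ |\ddot w|\leq2|\dot\varphi|v+\dot\varphi^2+|\ddot\varphi|\leq\frac{3v^2}{z^2}+\frac{2v|\dot z|}{z^3}. \]
We have $F_c=\frac12|b|^2-\re(\bar cw)+\frac12|c|^2+\chi(z)$. For $z\geq9$, we have $|\chi'|\leq1$ and $\chi''\geq1/(20z^3)$. Thus
\[ \ddot F_c\geq\Big(1-\frac9{z^2}-\frac1{z^3}\Big)v^2-\frac{6v|\dot z|}{z^3}+\frac{\dot z^2}{20z^3}\geq\Big(\frac1{20z^3}-\frac{18}{z^6}\Big)\dot z^2\geq0, \]
where we used that the coefficient of $v^2$ is at least $1/2$.

For (ii), fix a point $p$ on the geodesic and represent $(z',w')$ by $p'$ with $\la p,p'\ra>0$. Then $\la p,p'\ra\geq zz'-1\geq80$. The vector $p'$ is the sum of a real multiple of $p$ and a vector of length $|ab'-a'b|/|p|\leq(z+z')/z\leq3$. Since $\im\la\dot p,p\ra=0$, this gives $|\im\la\dot p,p'\ra|\leq3|\dot p|$. By \eqref{eq:bures},
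\[ \frac12\frac{d^2}{d\alpha^2}W_2^2([p],[p'])=|\dot p|^2-\frac{(\im\la\dot p,p'\ra)^2}{\la p,p'\ra}\geq\Big(1-\frac9{80}\Big)|\dot p|^2.\qedhere \]
\end{proof}

\subsection{Expanding and Trapped Sequences}\label{sec:trap}
The functions $F_c$ decrease in $z$ at rate at least $2\eps$. In a flat product, each of their proximal steps would increase $z$. Here, $z$ is strictly convex along a geodesic that rotates the ellipse, so a step can arrive with $\dot z>0$ at the same value of $z$ from which it left. Define
\[ p_1=(10-4\eps,0),\qquad p_k=(10,w_k),\quad w_k=(ie^{i\phi})^{-k}\quad\text{for }k\geq2. \]
These points belong to $\cY$. Let $c_2=2w_2$ and $c_k=(2-i)w_k$ for $k\geq3$.

\begin{lem}\label{lem:cycle}
For $k\geq2$, the point $p_k$ is the unique minimizer of $F_{c_k}+\frac12W_2^2([p_{k-1}],\cdot)$ on $\cY$.
\end{lem}

\begin{proof}
Let $p'=p_1$ if $k=2$ and $p'=(10e^{-i\phi},iw_k)$ if $k\geq3$. Then $[p']=[p_{k-1}]$ and $\la p_k,p'\ra>0$. Indeed, for $k\geq3$ this product is $100e^{i\phi}-i=100\cos\phi$.

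Regard the function to be minimized as a smooth function of $(a,b)$. By \eqref{eq:bures}, the gradient of the distance term at $p_k$ is $p_k-p'$. Hence, at $p_k$, the derivative in $\re a$ is $\chi'(10)+10-\re a'=-4\eps+4\eps=0$. The gradient in $b$ is $(w_k-c_k)+(w_k-b')=0$. The derivative in the direction $ip_k$ vanishes by phase invariance. These directions span $\CC^2$ over $\R$, so $p_k$ is a critical point. Lemma \ref{lem:convex} completes the proof.
\end{proof}

We next add a variable $\sigma$, whose purpose is to separate the trapped sequence from the gradient flow during the first step. Let $\cX=\R\times\cY$, with the product metric $\dist$ and points $y=(\sigma,z,w)$. Set $\Lambda=100/\eps$ and $z_0=10-5\eps$, and define
\[ \beta(\sigma,z)=-\Lambda\sigma-\eps z+\Lambda(\Lambda+z_0-\sigma-z)^+,\qquad B(\sigma,z,w)=\beta(\sigma,z-r). \]
The function $\beta$ is convex and decreasing in its second argument, and $z-r$ is concave along geodesics. Hence $B$ is geodesically convex. Let
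\[ \hat y_0=(0,z_0,0),\qquad\hat y_k=(k\Lambda,p_k)\quad\text{for }k\geq1. \]

\begin{prop}\label{prop:block}
\quad
\begin{enumerate}[(i)]
\item Starting from $\hat y_0$, the functional $B$ has a gradient flow $y^0(T)$, $T\geq0$, and for each step $h>0$ a unique discrete gradient flow $y^h(T)$, $T=0,h,2h,\dots$. Along all of these flows,
\[ w=0,\qquad0\leq\sigma\leq2\Lambda T,\qquad z_0+\eps T\leq z\leq z_0+2\Lambda T. \]
If $0\leq h\leq1/8$ and $T\geq1/4$, then $z\geq z_0+\eps T+\Lambda/8$. On the other hand, $y^1(1)=\hat y_1$.
\item For $k\geq2$, there is a continuous, geodesically convex function $B_k$ on $\cX$ such that $\hat y_k$ is the unique minimizer of $B_k+\frac12\dist^2(\hat y_{k-1},\cdot)$, and
\[ B_k(\hat y_k)=B(\hat y_k),\qquad B_k-B\leq9-\eps z\quad\text{on }\cX. \]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:bures},
\begin{equation}\label{eq:axis}
\dist^2\big((\sigma,z,w),(\sigma',z',0)\big)=(\sigma-\sigma')^2+(z-z')^2+r^2.
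\end{equation}
Also $B(\sigma,z,w)\geq\beta(\sigma,z)$, with equality when $w=0$. Consequently, the Euclidean discrete and continuous flows of $\beta$, placed in $\{w=0\}$, satisfy the minimality condition (uniquely) and \eqref{eq:evi} for $B$. They remain in $\cX$ because $z$ increases.

Their velocities have the form $(\Lambda,\eps)+\vartheta(\Lambda,\Lambda)$ with $\vartheta\in[0,1]$. Here $\vartheta=1$ where $\sigma+z<\Lambda+z_0$ and $\vartheta=0$ where $\sigma+z>\Lambda+z_0$, the condition being evaluated at the end of the step for a discrete flow. This gives the first bounds in (i) and $y^1(1)=(\Lambda,z_0+\eps,0)=\hat y_1$. Since $\sigma+z$ grows at rate less than $4\Lambda$, we have $\vartheta=1$ up to time $1/4$. For $h\leq1/8$, the steps completed by that time have total duration at least $1/8$. This proves (i).

For (ii), let $B_k=-\Lambda\sigma-9\eps+F_{c_k}(z,w)-F_{c_k}(p_k)$. Convexity and minimality follow from Lemmas \ref{lem:convex} and \ref{lem:cycle}, and both $B_k$ and $B$ equal $-k\Lambda^2-9\eps$ at $\hat y_k$. Finally, $B\geq-\Lambda\sigma-\eps z$, $|w-c_k|\leq4$, and $F_{c_k}(p_k)\geq0$. Hence
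\[ B_k-B\leq\eps z+8+\chi(z)=8-\eps z+200\eps/z\leq9-\eps z.\qedhere \]
\end{proof}

\subsection{Construction of the Functional}\label{sec:construction}
We take one rescaled copy of $\cX$ for each $n_j$, together with a clock variable $s$ with energy $s^2/2$. Replacing this parabola by one of its tangent lines allows us to insert $B_k$ at the $k$th step without losing convexity.

\begin{proof}[Proof of Theorem \ref{thm:example}]
It suffices to treat $d=2$, since taking the product with a fixed absolutely continuous measure in $\mathcal P_2(\R^{d-2})$ is an isometric embedding. Let $N=\Lambda^3$ and
\[ \delta_j=\frac1{20\,n_j^{3/2}},\qquad\eta_j=n_j\delta_j^2=\frac1{400\,n_j^2},\qquad\cX_j=\{y\in\cX:|\sigma|\leq3\Lambda n_j,\ z\leq3\Lambda n_j\}. \]
Each $\cX_j$ is compact and geodesically convex. Let $\cK=[0,1]\times\prod_j\cX_j$, with points $(s,y_1,y_2,\dots)$ and square distance $|s-s'|^2+\sum_j\delta_j^2\dist^2(y_j,y_j')$. Since $\sum_j\delta_j^2n_j^2<\infty$, this is a compact geodesic space.

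\emph{Embedding.} To a point of $\cK$, with $y_j=(\sigma_j,z_j,w_j)$, associate the measure
\[ \frac12\rho_s+\sum_{j\geq1}2^{-j-1}\,T_j\#\rho,\qquad T_j(x)=10j+2^{(j+1)/2}\delta_j\big(\sigma_j+A_{(z_j,w_j)}x\big), \]
where $\rho_s$ is uniform on the disc of radius $1/2$ centered at $\sqrt2\,s$. Since $n_j\geq\Lambda^{3j}$, on the support of $\rho$ we have $|T_j(x)-10j|\leq2^{(j+1)/2}\delta_j\cdot10\Lambda n_j\leq1$. Thus the components lie in the balls of radius $2$ centered at $0,10,20,\dots$, and the mass of each ball is fixed.

In a plan between two such measures, each ball sends out as much mass as it receives. Rerouting this mass inside the balls replaces distances of at least $6$ by distances of at most $4$. Optimal plans therefore move no mass between balls, and the embedding is an isometry. We identify $\cK$ with its image. Its elements are absolutely continuous, so the only Wasserstein geodesic between two of them is the componentwise one.

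\emph{The functional.} Let $s_{j,k}=(1+1/n_j)^{-k}$. On $\cK$, define
\[ H=\frac{s^2}2+\sum_j\eta_jB(y_j),\qquad P_{j,k}=\eta_j(B_k-B)(y_j)-\frac12(s-s_{j,k})^2\quad(2\leq k\leq n_j), \]
and
\[ E=H+\sup_{j,k}P_{j,k}^+. \]
Set $E=+\infty$ outside $\cK$. The series converges uniformly, because $B=O(n_j)$ on $\cX_j$, and $P_{j,k}\leq9\eta_j$. Hence $E$ is bounded on $\cK$. The function $H+P_{j,k}$ is obtained from $H$ by replacing $s^2/2$ with its tangent line at $s_{j,k}$ and $B(y_j)$ with $B_k(y_j)$. Thus, on $\cK$, the functional $E$ is a supremum of continuous, geodesically convex functions. It follows that $E$ is lower semicontinuous, coercive, and convex along every geodesic.

For $1\leq k\leq n_j$, we have $s_{j,k-1}-s_{j,k}=s_{j,k}/n_j\geq1/(3n_j)>\sqrt{18\eta_j}$. By Proposition \ref{prop:block}(ii),
\begin{equation}\label{eq:active}
P_{j,k}>0\quad\Longrightarrow\quad z_j<\frac9\eps,\qquad|s-s_{j,k}|<\frac1{3n_j},\qquad s<s_{j,1}\leq1-\frac1{2n_j}.
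\end{equation}

\emph{The gradient flow.} Let $\mu=(1,\hat y_0,\hat y_0,\dots)$. For $t\in[0,1]$, consider the curve with $s=e^{-t}$ and $y_j=y^0(n_jt)$. It lies in $\cK$ by Proposition \ref{prop:block}(i), and it is Lipschitz because $\sum_j\delta_j^2n_j^2<\infty$. Since $\eta_j=n_j\delta_j^2$, summing over the components shows that it satisfies \eqref{eq:evi} for $H$.

Suppose $P_{j,k}>0$ at time $t$. As $s\geq1-t$, \eqref{eq:active} gives $n_jt\geq1/2$. But then $z_j\geq\Lambda/8>9/\eps$, contradicting \eqref{eq:active}. Hence $E=H$ along the curve. Since $E\geq H$ everywhere, the curve also satisfies \eqref{eq:evi} for $E$, so it is $\mu(t)$.

The function $\beta$ is $3\Lambda$-Lipschitz, so $B(y)\geq B(\hat y_0)-3\Lambda\,\dist(y,\hat y_0)$ by \eqref{eq:axis}. As $E\geq H$ with equality at $\mu$,
\[ \slope^2(\mu)\leq1+9\Lambda^2\sum_j\frac{\eta_j^2}{\delta_j^2}=1+\frac{9\Lambda^2}{400}\sum_j\frac1{n_j}\leq4. \]

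\emph{The discrete gradient flow.} Fix $m$, and let $n=n_m$ and $h_j=n_j/n$. For $0\leq l\leq n$, define $\mu_l\in\cK$ by
\[ s=s_{m,l},\qquad y_m=\hat y_l,\qquad y_j=y^{h_j}(lh_j)\quad\text{for }j\neq m. \]
Then $\mu_0=\mu$. We claim that $P_{j,k}(\mu_l)\leq0$ for all $j$, $k$, and $l\geq1$. There are three cases.
\begin{itemize}
\item If $j>m$, then $z_j\geq\eps h_j\geq\eps N>9/\eps$, and \eqref{eq:active} applies.
\item If $j<m$, then $h_j\leq1/8$. Suppose $P_{j,k}(\mu_l)>0$. As $s_{m,l}\geq1-l/n$, \eqref{eq:active} gives $lh_j\geq1/2$. Then $z_j\geq\Lambda/8>9/\eps$, a contradiction.
\item If $j=m$ and $k\neq l$, then $|s_{m,l}-s_{m,k}|\geq1/(3n)$, and \eqref{eq:active} applies. If $j=m$ and $k=l$, then $P_{m,l}(\mu_l)=0$ by Proposition \ref{prop:block}(ii).
\end{itemize}

Let $H_1=H$ and $H_l=H+P_{m,l}$ for $l\geq2$. We have shown that $E\geq H_l$, with equality at $\mu_l$. The problem of minimizing $H_l+\frac n2W_2^2(\mu_{l-1},\cdot)$ over $\cK$ separates into its components. In $s$, the solution is $s_{m,l}$. In $y_j$, it is a proximal step of size $h_j$ for $B$, except that $B$ is replaced by $B_l$ when $j=m$ and $l\geq2$. By Proposition \ref{prop:block}, the unique minimizer is $\mu_l$. Hence $\mu_l$ is also the unique minimizer of $E+\frac n2W_2^2(\mu_{l-1},\cdot)$, and $\mu_n=J^n_{1/n}\mu$.

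\emph{The error.} The coordinate $z_m$ equals $10$ at $\mu_n$. At $\mu(1)$, it is at least $z_0+\eps n+\Lambda/8\geq10+\eps n$. By \eqref{eq:axis},
\[ W_2(J^n_{1/n}\mu,\mu(1))\geq\delta_m\,\eps n=\frac\eps{20\sqrt n}. \]
This proves the theorem with $c_0=\eps/20$.
\end{proof}

\begin{remark}[dimension and continuity]
By Theorem \ref{thm:sharp}, no such example exists when $d=1$, where Assumptions \ref{as:geo} and \ref{as:gen} coincide. Nor can an example be finite and continuous on all of $\PP$. For $d\geq2$, Cavagnari, Savar\'e, and Sodini showed that a geodesically convex functional with these properties is convex along the interpolation of every transport plan \cite{CSS}, so it satisfies Assumption \ref{as:gen}.
\end{remark}

\end{document}
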